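\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}
\title[An exponential PDE with facets]{Global existence for an exponential crystal surface equation with facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $\partial_tu=\Delta e^{-\kappa\Delta_pu-\beta\Delta_1u}$ has a global weak solution in one space dimension, for every initial height of finite energy and all $p>1$, $\kappa\geq0$, $\beta>0$. The solid-on-solid equation $\partial_tu=\Delta e^{-\Delta_1u}$ is included. The solution becomes flat in finite time. On a facet the height does not determine the exponent, and the equation has no monotonicity that would keep approximate exponents from oscillating in time. We exclude such oscillations by a rigidity theorem for probability measures on piecewise quadratic adatom densities.
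\end{abstract}
\maketitle

\section{Introduction}
Let $\T=\mathbb{R}/\mathbb{Z}$. We study the problem
\begin{align}
\partial_tu&\in\partial_x^2\,e^{-\partial_x\left(\partial E(u_x)\right)}\quad\mbox{in }\T\times(0,\infty),\label{pde}\\
u(\cdot,0)&=u_0\quad\mbox{on }\T\label{ic}
\end{align}
under the following hypotheses:
\begin{enumerate}
\item[(H1)] $E(\xi)=\frac{\kappa}{p}|\xi|^p+\beta|\xi|$, where $p>1$, $\kappa\geq0$, $\beta>0$, and $\partial E$ is the subdifferential of $E$;
\item[(H2)] $G(u_0)<\infty$, where $G(u)=\int_\T E(u_x)$. That is, $u_0\in W^{1,p}(\T)$ if $\kappa>0$, and $u_0\in BV(\T)$ if $\kappa=0$.
\end{enumerate}
Since $\partial E(0)=[-\beta,\beta]$, the exponent is multi-valued on the \emph{facets}, by which we mean the components of $\T\setminus\supp u_x(\cdot,t)$.

Equation \eqref{pde} describes the relaxation of a crystal surface of height $u$ below the roughening temperature. The chemical potential is $\mu=\delta G/\delta u$. The Gibbs--Thomson relation gives the adatom density $\rho=e^\mu$, and Fick's law together with conservation of mass gives $\partial_tu=\Delta\rho$. The term $\beta|\xi|$ is the line tension of the steps and is responsible for facets. The other term, usually with $p=3$, accounts for the interaction of steps. See \cite{KDM,MW,LLMM}.

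The existence theory has so far avoided either the exponential or the facets. If $e^\mu$ is replaced by $1+\mu$, one obtains an $H^{-1}$ gradient flow, to which monotone operator theory applies \cite{GG,GK}. For $\beta=0$ and $p=2$, global weak solutions were constructed in \cite{LX,GLL}, and regular solutions for small data in \cite{LS,GM}. Price and Xu \cite{PX} treated $\beta=0$, $1<p\leq2$. Gao \cite{G} studied strictly monotone profiles for a logarithmically corrected energy and a different mobility. For $\beta>0$, Xu \cite{X} solved the stationary problem that arises from one implicit time step, and recorded the existence question for the evolution as open. For $\kappa=0$, Liu, Lu, Margetis and Marzuola \cite{LLMM} found special facet solutions in one dimension by formal arguments. Craig, Liu, Lu, Marzuola and Wang \cite{CLLMW} computed with a regularized one-dimensional version, and posed the problem of defining weak solutions and proving that they exist. We settle both existence questions in one space dimension.

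Let us explain the difficulty. Write $\mu=-z_x$ with $z\in\partial E(u_x)$. The basic estimate is
\[
\frac{d}{dt}G(u)+4\int_\T|\partial_x\sqrt\rho|^2dx\leq0 .
\]
It makes approximate densities compact in $x$, but says nothing about their dependence on $t$. When $\beta=0$ this can be overcome, because $u$ determines $z$. On a facet it does not. The approximate fields $z$ could oscillate rapidly in time while $u$ stays almost flat, and the weak limits would then satisfy only $\rho\geq e^\mu$. Minty's argument is not available, since $\mu\mapsto-\partial_x^2e^\mu$ is not monotone.

Our proof has three parts. First, we solve a lattice problem in which the inclusion holds exactly and time is continuous. As a result, every density that takes part in an oscillation is piecewise quadratic on each facet. Second, we observe that on a facet of the limit no nonnegative functional of the slope can decrease on average. We apply this to weighted energies and, crucially, to minima of several of them. Third, we prove that the resulting inequalities leave room for only one density (Lemma \ref{rigid}). The quadratic shape of $\rho$ on a facet appears in \cite{LLMM}, following \cite{GG}. Young measures in time have been used for subgradient selections before, for instance in \cite{RS}.

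As in \cite{LX,GLL,X,PX}, the exponent may have a singular part where the density vanishes.

\begin{defn}\label{def}
A triple $(u,\rho,z)$ of measurable functions is a weak solution of \eqref{pde}--\eqref{ic} if:
\begin{enumerate}
\item[(D1)] $u\in C([0,\infty);L^2(\T))$, $u(0)=u_0$, $\sup_tG(u(t))<\infty$, $\rho\geq0$, $\sqrt\rho\in L^2_{\rm loc}([0,\infty);H^1(\T))$, and $\partial_tu=\rho_{xx}$ in the sense of distributions;
\item[(D2)] for a.e. $t$ we have $z\in BV(\T)$, $\ln\rho\in L^1(\T)$ and
\[
-z_x=\ln\rho-\nu,
\]
where $\nu\geq0$ is a finite measure concentrated on the closed null set $\{\rho(\cdot,t)=0\}$;
\item[(D3)] for a.e. $t$ we have $z\in\partial E(u_x)$. If $\kappa>0$, this is meant a.e. If $\kappa=0$, it means that $|z|\leq\beta$, and that $z$ is continuous and equal to $\pm\beta$ at each point in the support of the measure $(u_x)^\pm$.
\end{enumerate}
\end{defn}

\begin{thm}[Main theorem]\label{main}
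Assume (H1)--(H2). Then \eqref{pde}--\eqref{ic} has a weak solution with the following properties:
\begin{enumerate}
\item[(i)] $G(u(t))+4\int_0^t\int_\T|\partial_x\sqrt\rho|^2\leq G(u_0)$ for all $t\geq0$;
\item[(ii)] for a.e. $t$, the density $\rho(\cdot,t)$ is a polynomial of degree at most two on each facet;
\item[(iii)] $u(\cdot,t)\equiv\int_\T u_0$ for all $t\geq T_*:=G(u_0)/\big(16(e^\beta-1)^2\big)$.
\end{enumerate}
If $u_0$ is even, then $u$ and $\rho$ can be taken even and $z$ odd.
\end{thm}

By the last assertion and scaling, the theorem also covers the Neumann conditions of \cite{X} on any bounded interval. Property (iii) is an analogue of the extinction estimates of \cite{GK} for the linearized model.

The measure $\nu$ has a concrete meaning. Let $\kappa=0$, and consider a facet of length $\ell<\beta$ at a local minimum. By (ii) and formula \eqref{norm} below, $\rho=4(x-x_0)^2/\ell^2$ on it, where $x_0$ is the midpoint, and $\nu=2(\beta-\ell)\delta_{x_0}$. So the facet rises with speed $8/\ell^2$. In \cite{LLMM}, by contrast, bottom facets below a critical length do not expand.

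Section 2 recalls two known results. Section 3 contains the analysis of a single facet at a fixed time. The main theorem is proved in Section 4.

\section{Preliminaries}
The first lemma is due to Hartman and Stampacchia \cite{HS}.
\begin{lem}\label{hs}
Let $\mathcal K\subset\mathbb{R}^n$ be nonempty, compact and convex, and let $f:\mathcal K\to\mathbb{R}^n$ be continuous. Then there is a $z\in\mathcal K$ with $f(z)\cdot(z'-z)\leq0$ for all $z'\in\mathcal K$.
\end{lem}

The second collects standard facts on Young measures; see \cite{B}.
\begin{lem}\label{ym}
Let $X$ be a complete separable metric space and let $\omega_n:(0,T)\to X$ be measurable. Suppose that for each $\ve>0$ there is a compact set $\mathcal K$ with $|\{\omega_n\notin\mathcal K\}|\leq\ve$ for all $n$. Then there are a subsequence and a measurable family of probability measures $\mathbb P_t$ on $X$, with means $\av{\cdot}_t$, such that:
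\begin{enumerate}
\item[(Y1)] $F(\omega_n)\rightharpoonup\av{F}_t$ in $L^1(0,T)$ if $F$ is continuous and $\{F(\omega_n)\}$ is uniformly integrable;
\item[(Y2)] $\int_I\av{F}_tdt\leq\liminf\int_IF(\omega_n)dt$ if $F\geq0$ is continuous and $I$ is an interval;
\item[(Y3)] for a.e. $t$, each point of $\supp\mathbb P_t$ is the limit of a subsequence of $\{\omega_n(t)\}$.
\end{enumerate}
\end{lem}

Throughout, $\theta$ is the $C^1$ function that equals $0$ on $(-\infty,0]$, $3\xi^2-2\xi^3$ on $[0,1]$, and $1$ on $[1,\infty)$. It satisfies
\begin{equation}\label{theta}
\xi\theta'(\xi)\leq2\theta(\xi),\qquad0\leq\theta'(\xi)\leq6\xi\qquad(\xi\geq0).
\end{equation}

\section{Three key lemmas}
Fix an interval $(a,b)$ with $b-a\leq1$ and numbers $\rho_a,\rho_b\geq0$. If $\rho_a>0$, fix also $z_a\in\{\beta,-\beta\}$, and likewise $z_b$ if $\rho_b>0$. Constants in this section may depend on these data.

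A \emph{state} is a triple $(\rho,z,d)$, with $d$ a number, that satisfies (S1)--(S3) below.
\begin{enumerate}
\item[(S1)] $\sqrt\rho\in H^1(a,b)$, $\ln\rho\in L^1(a,b)$, $|z|\leq\beta$, and $-z'=\ln\rho-\nu$, where $\nu\geq0$ is concentrated on $\{\rho=0\}$. Both $\rho$ and $z$ take the prescribed values at the endpoints.
\end{enumerate}
Near a zero of $\rho$ in $(a,b)$ the function $z$ is strictly increasing, so its one-sided limits there lie in $(-\beta,\beta)$. Elsewhere $z$ is $C^1$. Hence the sets $C_\pm=\{x\in(a,b):z(x)=\pm\beta\}$ are relatively closed, and $\rho=1$ on them. Their points are the \emph{upper} and \emph{lower contacts}. The components of $(a,b)\setminus(C_+\cup C_-)$ are the \emph{pieces}.
\begin{enumerate}
\item[(S2)] On each piece $P$, the function $\rho$ is a polynomial $Q$ of degree at most two.
\item[(S3)] $\max\rho+\sum_P\big(\int_P(Q')^2/Q\,dx+Q''\nu(P)\big)\leq d$.
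\end{enumerate}
The terms in (S3) are nonnegative. The \emph{load} of a piece $P=(x,x')$ is
\[
\Lambda=z(x+)-z(x'-)=\int_P\ln Q\,dx-\nu(P).
\]
If both ends of $P$ are contacts, then $Q-1$ has one sign on $P$. So $P$ is either a \emph{hill}, with $Q''<0$ and $\Lambda=2\beta$, or a \emph{valley}, with $Q''>0$ and $\Lambda=-2\beta$. A hill has length at least $2\beta/\ln\max\rho$, and there is a hill between any two valleys. Thus there are finitely many pieces. Those that reach $a$ and $b$ are called the \emph{first} and the \emph{last} piece. On an interval of contacts we set $Q=1$.

A \emph{node} is an endpoint of a piece that lies in $(a,b)$. At a node, let $Q_l,Q_r$ be the polynomials on its left and right, and let $s_l=|Q_l'|$, $s_r=|Q_r'|$ be their \emph{slopes}. The node is \emph{active} if $Q_l\neq Q_r$. We put $(Q_\lo,Q_\hi)=(Q_l,Q_r)$ at an upper node and $(Q_\lo,Q_\hi)=(Q_r,Q_l)$ at a lower node. Then $Q_\lo\leq1\leq Q_\hi$ near the node, each on its own side.

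A \emph{weight} is a pair $\psi=(\psi_+,\psi_-)$ of nonnegative $C^1$ functions on $[a,b]$. Its \emph{rate} at a state is
\begin{equation}\label{rate}
R(\psi)=\sum_{\rm nodes}\Big(\psi_\pm\,(Q_\hi''-Q_\lo'')+\psi_\pm'\,(s_l-s_r)\Big),
\end{equation}
where $\psi_+$ is used at upper nodes and $\psi_-$ at lower nodes. Formally, this is the time derivative of $\int\psi_+(u_x)^++\psi_-(u_x)^-$. Inactive nodes contribute nothing. If $\psi_\pm=\frac12(x-y)^2$, a node contributes $Q_\hi(y)-Q_\lo(y)$. Finally, suppose that $\Psi$ agrees with $\pm\psi_\pm$ to first order at the nodes in $C_\pm$, and that $\Psi'\rho'-\Psi\rho''$ vanishes at $a$ and $b$. Then
\begin{equation}\label{rate2}
R(\psi)=\sum_P\big[\Psi'Q'-\Psi Q''\big]_{\partial P}.
\end{equation}

For two weights we write $\varphi\prec\psi$ at a given state if each contact $x$ satisfies (a) or (b) below, and some active node satisfies (b):
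\begin{enumerate}
\item[(a)] $\varphi_+\leq\psi_+$ and $\varphi_-\leq\psi_-$ in a neighborhood of $x$;
\item[(b)] $x\in C_+$ and $\varphi_+(x)<\psi_+(x)$, or $x\in C_-$ and $\varphi_-(x)<\psi_-(x)$.
\end{enumerate}
In a finite family $\F$ of weights, $\psi$ is \emph{excluded} if $\varphi\prec\psi$ for some $\varphi\in\F$. We set
\[
R^*(\F)=\max\{R(\psi):\psi\in\F\mbox{ is not excluded}\},\qquad\max\emptyset=-\infty .
\]
The reflection $(\rho(x),z(x))\mapsto(\rho(-x),-z(-x))$ preserves all of these notions and exchanges upper and lower contacts.

In the first lemma, a piece with given end values, length and load is considered on its own, whether or not it occurs in a state.

\begin{lem}\label{pieces}
\begin{enumerate}
\item[(i)] A piece with positive end values is determined by these values, its length $\ell$ and its load. Fix the value $1$ at a node, a value $\gamma>0$ at the other end, and $\Lambda\in\{0,\pm2\beta\}$, with $\gamma\neq1$ if $\Lambda=0$. Then the slope $s$ at the node is continuous and strictly decreasing in $\ell$, and $s\to\infty$ as $\ell\to0$. Either $s\to0$ as $\ell\to\infty$, or $s$ reaches $0$ at a maximal length, beyond which we define it to be $0$. For valleys the first alternative holds.
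\item[(ii)] At every node, $Q_\hi''\leq C$ and $Q_\lo''\geq-C$.
\item[(iii)] Let $\rho_a>1$, and let $Q,\tilde Q$ be first pieces of load $2\beta$ that end at nodes $x<\tilde x$. Then $\tilde Q-Q$ is strictly convex, and it is positive on $[x,\infty)$.
\item[(iv)] Call a first or last piece with a node \emph{exceptional} if its value at the outer end is zero, or if its load is zero. The sum of $|Q''|+s/\ell$ over all other pieces with a node is at most $Cd$. An exceptional piece satisfies $\ell|Q''|+s\leq Cd$. If its outer value is positive, then $s\leq\ell|Q''|/2$, and it contributes $-|Q''|$ to $Q_\hi''-Q_\lo''$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi\in(0,1)$ be the normalized coordinate on a piece with end values $\gamma_0,\gamma>0$. Then
\[
Q=(1-\xi)\gamma_0+\xi\gamma+K\xi(1-\xi),\qquad K\geq K_*:=-(\sqrt{\gamma_0}+\sqrt\gamma)^2,
\]
and $\nu(P)=0$ unless $K=K_*$. The function $I(K)=\int_0^1\ln Q\,d\xi$ is continuous and strictly increasing, and
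\begin{equation}\label{norm}
\Lambda=\ell I(K)-\nu(P),\qquad\mbox{so that}\qquad I(K)=\max\{\Lambda/\ell,\,I(K_*)\}.
\end{equation}
Let $\gamma_0=1$. If $\Lambda=2\beta$, then $s=(\gamma-1+K)/\ell$ and $K$ decreases with $\ell$. If $\Lambda=-2\beta$, then $s=-(\gamma-1+K)/\ell$ and $K$ increases with $\ell$ once it leaves $K_*$. If $\Lambda=0$, then $K$ does not depend on $\ell$. In that case $Q-1$ changes sign, so $K$ and $\gamma-1$ have opposite signs and $|K|>|\gamma-1|$. This gives (i) and the last assertion of (iv). If $\gamma=0$, then $\sqrt Q\in H^1$ forces $Q=(1-\xi)^2$.

If $Q_\hi$ is strictly convex, then $|K|\leq\gamma-1$ and $1\leq Q\leq\gamma$. Hence $2\beta\leq\ell\ln\gamma$, which bounds $Q''=-2K/\ell^2$. The case of $Q_\lo$ is similar, and (ii) follows.

In (iii), $\tilde Q>1$ on $[a,\tilde x)$. So $\tilde Q-Q$ vanishes at $a$ and is positive at $x$. It is negative somewhere in between, because $\int_a^x\ln\tilde Q<2\beta$. The assertion follows.

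For $\gamma>0$, the term of $P$ in (S3) equals
\[
\frac{(\gamma-1-K)\ln\gamma}{\ell}+\frac{2K\Lambda}{\ell^2}.
\]
This is $2\beta|Q''|$ for a hill or a valley, where $s=\ell|Q''|/2$. For a short first or last piece it is at least $c(1+|K|)/\ell^2$ if $\Lambda\neq0$, and at least $c/\ell$ if $\Lambda=0$. For $\gamma=0$ the term is $4/\ell$. When $\ell$ is bounded below, $K$ is bounded by \eqref{norm}. Since $d\geq1$ whenever there is a node, this proves (iv).
\end{proof}

Now let $\av{\cdot}$ denote the mean with respect to a probability measure on states. We assume that $\av{d}<\infty$ and
\begin{equation}\label{H}
\av{R^*(\F)}\geq0
\end{equation}
for every finite family $\F$ of weights with compact support in $(a,b)$.

\begin{lem}\label{edge}
Inequality \eqref{H} remains true without the restriction on supports in each of two cases:
\begin{enumerate}
\item[(i)] $\F$ consists of one weight, which vanishes at each endpoint where $\rho=0$;
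\item[(ii)] $\rho_a>1$ and $\rho_b>1$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiply all weights by $\eta=\theta\big((x-a-\delta^2)/\delta\big)\,\theta\big((b-\delta^2-x)/\delta\big)$. For a fixed state and small $\delta$, the rates do not change. In case (ii) the contacts form a compact subset of $(a,b)$, so the relation $\prec$ does not change either. By Fatou's lemma it suffices to show that $R(\eta\psi)\leq Cd$ uniformly in $\delta$.

At a node near $a$ where $\eta'\neq0$, we have $\eta'\psi_\pm(s_l-s_r)\leq\eta'\psi_\pm s_l$. The piece on the left has length $\ell\leq2\delta$, so $\eta'\leq C/\ell$. The situation near $b$ is symmetric. By Lemma \ref{pieces}(iv), the pieces that are not exceptional contribute at most $Cd$. So does an exceptional piece with outer value zero, because $\psi_\pm\leq C\ell$ at its node. For an exceptional first piece with $\rho_a>0$, \eqref{theta} gives $\ell\eta'\leq2\eta+6\ell$ at the node. Its contribution is thus at most
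\[
Cs+\psi_\pm|Q''|\big(\tfrac12\ell\eta'-\eta\big)\leq C(s+\ell|Q''|)\leq Cd.
\]
The last piece is treated in the same way.
\end{proof}

\begin{lem}[Rigidity]\label{rigid}
Suppose in addition that $\br=\av{\rho}$ is a polynomial of degree at most two. Then $\rho=\br$ almost surely.
\end{lem}
\begin{proof}
We use Lemma \ref{edge} without further mention. Jensen's inequality gives
\begin{equation}\label{jensen}
\av{z(x+)-z(x'-)}\leq\int_x^{x'}\ln\br\qquad(a\leq x<x'\leq b).
\end{equation}
We also have
\begin{equation}\label{fisher}
\av{\frac{(\rho')^2}{\rho}}-\frac{(\br')^2}{\br}=\av{\rho\Big(\frac{\rho'}{\rho}-\frac{\br'}{\br}\Big)^2}.
\end{equation}
In particular $\int(\br')^2/\br<\infty$, so a zero of $\br$ at an endpoint is double. If a.e. state is a single polynomial and $\rho_a,\rho_b>0$, the lemma follows from \eqref{norm}.

\medskip\noindent
\emph{Step 1: $\br$ is concave or monotone on $(a,b)$.}
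If $\br''\leq0$, put $\lambda=1$. Otherwise $\br$ has its vertex at some $x_0\notin(a,b)$, and we put $\lambda=|x-x_0|$. Then $B=\lambda\br''-\lambda'\br'$ is a nonpositive constant. If $\br$ vanishes at an endpoint, then so does $\lambda$, and $B=0$.

Choose $\chi\in C^2[a,b]$ with $|\chi|\leq\beta$ such that $\chi=z$ and $\chi'=-\ln\rho$ at each endpoint where $\rho>0$. This is possible because $|z|\leq\beta$. Take $\psi_\pm=\lambda(\beta\mp\chi)$, and use \eqref{rate2} with $\Psi=\lambda(z-\chi)$. On each piece,
\[
\big[(\lambda z)'Q'-\lambda zQ''\big]_{\partial P}=-\int_P\lambda\frac{(Q')^2}{Q}-2\lambda'\big[Q\ln Q-Q\big]_{\partial P}-\int_P\lambda Q''d\nu .
\]
Sum over the pieces and take the mean. Since $\av{R(\psi)}\geq0$,
\begin{align*}
\av{\int_a^b\lambda\frac{(\rho')^2}{\rho}}&\leq-2\lambda'\big[\br\ln\br-\br\big]_a^b-\int_a^b(\lambda\chi)''\br'\\
&=\int_a^b\lambda\frac{(\br')^2}{\br}+B\Big(\int_a^b\ln\br+\chi(b)-\chi(a)\Big).
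\end{align*}
The last term is nonpositive by \eqref{jensen}. Hence \eqref{fisher} shows that $\rho/\br$ is constant, and the boundary values give $\rho=\br$.

From now on $\br$ is strictly convex with its minimum in $(a,b)$. In particular $\rho_a,\rho_b>0$. If $z_a=-\beta$, then $\rho_a\leq1$. If $z_a=\beta$, then $\rho_a>1$, since otherwise \eqref{jensen} would give $\av{z}>\beta$ near $a$. By reflection, $\rho_b\leq1$ if $z_b=\beta$, and $\rho_b>1$ if $z_b=-\beta$.

\medskip\noindent
\emph{Step 2: $z_a=-\beta$ and $z_b=\beta$.}
Here $\br<1$ in $(a,b)$. Let $\chi\in C^2$ increase from $0$ near $a$ to $1$ near $b$, and take $\psi=(1-\chi,\chi)$. By \eqref{rate2},
\[
R(\psi)=\sum_P\frac{\Lambda}{2\beta}Q''-\int_a^b\chi''\rho',\qquad\mbox{so}\qquad\Big\langle\sum_P\frac{\Lambda}{2\beta}Q''\Big\rangle\geq-\br''.
\]
The pieces of positive load are hills, and their terms are negative. There is at least one piece of load $-2\beta$. We claim that on such a piece $Q''>\br''$ unless $Q=\br$.

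Indeed, $Q\geq\br$ at both ends. If $Q''\leq\br''$, then $Q\geq\br$ on $P$. If $Q$ has a zero in $P$, then $Q$ and $\br$ are multiples of the same square, and so they are equal. Otherwise \eqref{jensen} gives $-2\beta=\int_P\ln Q\geq\int_P\ln\br\geq-2\beta$, and again $Q=\br$.

It follows that a.e. state has a piece with $Q=\br$. Since $\br<1$, this piece is all of $(a,b)$.

\medskip\noindent
\emph{Step 3: a single interval of contacts.}
Let $z_a=\beta$. A state is of \emph{type L} if $C_+=\emptyset$ and $C_-=[x_1,x_1']$, where $x_1\leq x_1'$. We prove the following:
\begin{quote}
$(\ast)$ Suppose that a.e. state not of type L has $R(0,\phi)\leq0$ for all $\phi\geq0$. Then a.e. state of type L has one and the same density $\rho^L$, and $\rho^L\in C^1$.
\end{quote}
Let $s_1(y)$ be the slope of the first piece of load $2\beta$ that ends at $y$. Let $s_3(y)$ be the slope of the last piece of load $-\beta-z_b$ that starts at $y$. By Lemma \ref{pieces}(i), both are continuous, $s_1$ is nonincreasing, and $s_3$ is nondecreasing.

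Suppose that $s_1(y)>s_3(y)$, and take $\phi=(y-x)_+^k$. Then $\phi\leq|\phi'|/k$, and $|\phi'|$ is nonincreasing. By Lemma \ref{pieces}(ii), a state of type L has
\[
R(0,\phi)\leq\Big(\frac{2C}{k}-s_1(y)+s_3(y)\Big)|\phi'(x_1)|.
\]
For large $k$, \eqref{H} shows that $x_1\geq y$ almost surely. In the same way, $s_1(y)<s_3(y)$ implies $x_1'\leq y$. Letting $y$ run through the rationals, we get
\[
s_1(x_1)\leq s_3(x_1)\leq s_3(x_1')\leq s_1(x_1')\leq s_1(x_1).
\]
So both slopes are equal to the only value that $s_1$ and $s_3$ can take at the same point. This value determines both pieces, and $(\ast)$ follows.

\medskip\noindent
\emph{Step 4: $z_a=z_b$.}
By reflection we may assume that $z_a=z_b=\beta$. The rate of $\big(\frac12(x-b)^2,0\big)$ is the sum of $Q_r(b)-Q_l(b)$ over the upper nodes. At such a node, $Q_r$ is $1$, a hill or the last piece, so $Q_r(b)\leq1$. Also $Q_l$ is $1$, a valley or a convex first piece, so $Q_l(b)\geq1$. The latter inequality is strict at the leftmost upper contact, which is a node because $\rho_a>1$. Hence $C_+=\emptyset$ almost surely.

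By $(\ast)$, the only possible densities are $\rho^L$ and a single polynomial. Their mean is a polynomial. So $\rho^L$ is one as well, if it has positive probability, and we are done.

\medskip
It remains to treat $z_a=\beta$, $z_b=-\beta$. In this case $\rho_a,\rho_b>1$, every $Q_\lo$ is convex, and every $Q_\hi\neq1$ belongs to a piece of load $2\beta$.

\medskip\noindent
\emph{Step 5: there are no hills.}
Let $\F_\ve$ consist of the weights
\[
\psi^y=\Big(\theta\Big(\frac{y-x}{\ve}\Big),\ \theta\Big(\frac{x-y}{\ve}\Big)\Big),\qquad y\in\ve^3\mathbb{Z}\cap[a-1,b+1].
\]
Since $\psi^y_+$ is nonincreasing and $\psi^y_-$ is nondecreasing, the terms of \eqref{rate} that involve $Q_\lo$ are nonpositive. Let $x$ be an active upper node with a piece on its right. This piece contributes $\psi_+^yQ''+|(\psi_+^y)'|s$, and there are three cases.
\begin{itemize}
\item If $x\geq y-\ve^3$, the contribution is at most $C\ve(|Q''|+s)$.
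\item If $x<y-\ve^3$ and there is a contact in $(x,y+2\ve)$, the piece is a hill. Either $x\leq y-\ve$, and the contribution is $Q''<0$. Or the hill has length at most $3\ve$, and the contribution is at most $C|Q''|$.
\item If $x<y-\ve^3$ and there is no contact in $(x,y+2\ve)$, then $\psi^y$ is excluded. To see this, let $y'$ be the first grid point to the right of $x$. Then $\psi_+^{y'}\leq\psi_+^y$ everywhere, with strict inequality at $x$, and $\psi_-^{y'}=\psi_-^y$ near every contact.
\end{itemize}
Lower nodes are symmetric. By Lemma \ref{pieces}(iv), $R^*(\F_\ve)\leq Cd$ uniformly in $\ve$.

Now fix a state and let $\ve\to0$. Then $\limsup R^*(\F_\ve)\leq0$. If the state has a hill, then for every $y$ one of its two nodes is active with weight $1$, so the upper limit is negative. Fatou's lemma shows that almost surely there are no hills.

Thus $C_-$ is empty or an interval $[x_1,x_1']$, and $C_+$ is empty or an interval $[x_2',x_2]$ to the right of $C_-$. A state with contacts is of \emph{type L, U} or \emph{LU}, according to which of the two sets are nonempty.

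\medskip\noindent
\emph{Step 6: states of type LU.}
By Lemma \ref{pieces}(i), there are unique points $\hat x_1<\hat x_2$ with the following property. The first piece $\hat Q_1$ of load $2\beta$ on $(a,\hat x_1)$, the valley $\hat Q_0$ on $(\hat x_1,\hat x_2)$, and the last piece $\hat Q_2$ of load $2\beta$ on $(\hat x_2,b)$ all have the same slope $\sigma>0$. Together they form a $C^1$ density $\hat\rho$. We will show that a.e. state of type LU has the density $\hat\rho$. Two comparisons are needed.

\smallskip
(A) \emph{If the last piece of a state of type L has slope $s\geq\sigma$, then $x_1'>\hat x_1$.}
This piece crosses the level $1$ once more, with the same slope, at a point $x''$. Its two parts have loads $-\Lambda'$ and $\Lambda'$, and $\Lambda'<2\beta$ because $C_+=\emptyset$. By \eqref{norm}, at a fixed slope the modulus of the load increases with the length. Hence $x''-x_1'\leq\hat x_2-\hat x_1$ and $b-x''<b-\hat x_2$.

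\smallskip
(B) \emph{If $\hat Q_1''\geq\hat Q_0''$, then the first piece of a state of type U has slope at least $\sigma$.}
Suppose that the slope is smaller. The piece has two parts, with loads $\Lambda'$ and $-\Lambda'$, where $0<\Lambda'<2\beta$. Dilate it about $a$ by the factor $2\beta/\Lambda'$. The resulting polynomial $Q$ consists of a first piece of load $2\beta$ followed by a valley, both with slope less than $\sigma$. They are longer than $\hat Q_1$ and $\hat Q_0$, respectively. So $Q''>\hat Q_1''$ by Lemma \ref{pieces}(iii), while $Q''<\hat Q_0''$ because a valley has $Q''=2s/\ell$. This is a contradiction.

\smallskip
For $\tau>0$ and large $k=k(\tau)$, consider the weights
\[
A^\tau=\big((\hat x_2-\tau-x)_+^k,\ (\hat x_1-\tau-x)_+^k\big),\qquad B^\tau=\big((x-\hat x_2-\tau)_+^k,\ (x-\hat x_1-\tau)_+^k\big).
\]
Put $\phi_i(x)=k(\hat x_i-\tau-x)_+^{k-1}$. By Lemma \ref{pieces}(i) and (ii), there is a $c\in(0,\sigma)$ such that, for large $k$, the pieces contribute to $R(A^\tau)$ at most the following amounts:
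\begin{center}
\begin{tabular}{ll}
first piece of types L and LU: & $-(\sigma+c)\phi_1(x_1)$,\\
valley of type LU: & $\sigma\big(\phi_1(x_1')-\phi_2(x_2')\big)$,\\
last piece of types U and LU: & $(\sigma-c)\phi_2(x_2)$,\\
last piece of type L: & $\sigma\phi_1(x_1')$,\\
first piece of type U, with slope $s$: & $-s\,\phi_2(x_2')$.
\end{tabular}
\end{center}
The fourth line uses (A). For the second line, note that $\phi_1(x_1')>\phi_2(x_2')$ implies that the valley is longer than $\hat Q_0$, so that its slope is less than $\sigma$. The reverse inequality implies that its slope is greater than $\sigma$.

Consequently, $R(A^\tau)\leq0$ for types L and LU. The inequality is strict exactly when a lower contact lies to the left of $\hat x_1-\tau$, or an upper contact lies to the left of $\hat x_2-\tau$. For type U, $R(A^\tau)$ can be positive only if $x_2<\hat x_2-\tau$. The reflected statements hold for $B^\tau$.

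First apply \eqref{H} to $\{A^\tau,B^\tau\}$. If a state of type U has $R(A^\tau)>0$, then $B^\tau\prec A^\tau$. If a state of type L has $R(B^\tau)>0$, then $A^\tau\prec B^\tau$. So $R^*\leq0$ for every state, and almost no state of type LU makes both rates negative. Letting $\tau\to0$, we find that a.e. state of type LU satisfies one of the conditions
\[
\mbox{(left)}\quad x_1'\leq\hat x_1,\ \ x_2\leq\hat x_2;\qquad\qquad\mbox{(right)}\quad x_1\geq\hat x_1,\ \ x_2'\geq\hat x_2.
\]

Next we show that a.e. state of type LU satisfies (right). If $\hat Q_1''\geq\hat Q_0''$, then (B) extends the above conclusion on $R(A^\tau)$ to type U. Applying \eqref{H} to $A^\tau$ alone, we obtain, for states of all types,
\begin{equation}\label{conf}
C_-\subset[\hat x_1,b)\quad\mbox{and}\quad C_+\subset[\hat x_2,b)\quad\mbox{a.s.}
\end{equation}
If $\hat Q_1''<\hat Q_0''$, we apply \eqref{H} to $\{A^\tau,M\}$, where $M=\big(0,(x-\hat x_2)^2\big)$. Note that $A_-^\tau<M_-$ except at $\hat x_2$, and that both components of $A^\tau$ vanish near $[\hat x_2,b]$. There are three cases.
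\begin{itemize}
\item For type L, and for type LU with (right), we have $R(A^\tau)\leq0$. If $R(M)\neq0$, then $A^\tau\prec M$.
\item For type U, we have $R(M)=0$. If $R(A^\tau)>0$, then $M\prec A^\tau$.
\item For type LU with (left), let $Q_1$ be the first piece and $Q_0$ the valley. Lemma \ref{pieces}(iii) and the identity $\hat Q_1-\hat Q_0=\frac12(\hat Q_1''-\hat Q_0'')(x-\hat x_1)^2$ give
\[
Q_1(\hat x_2)\leq\hat Q_1(\hat x_2)<\hat Q_0(\hat x_2)=1\leq Q_0(\hat x_2).
\]
So $R(M)=2(Q_1-Q_0)(\hat x_2)<0$.
\end{itemize}
Thus $R^*\leq0$ almost surely, and almost no state of type LU has $R(A^\tau)<0$. This proves (right). By reflection (left) holds too, and so the density is $\hat\rho$.

\medskip\noindent
\emph{Step 7: conclusion.}
Suppose first that $\hat Q_1''\geq\hat Q_0''$ and $\hat Q_2''\geq\hat Q_0''$. By \eqref{conf} and its reflection, a state of type L has $x_1'=\hat x_1$. By the reflection of (B), its last piece has slope at least $\sigma$. This contradicts (A). Type U is ruled out in the same way. Only $\hat\rho$ and single polynomials remain, and we finish as in Step 4.

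Otherwise we may assume, by reflection, that $\hat Q_1''<\hat Q_0''$. At $\hat\rho$ we have
\[
R(0,\phi)=\phi(\hat x_1)(\hat Q_1''-\hat Q_0'')\leq0,
\]
so $(\ast)$ applies. The last piece of $\rho^L$ has load zero, hence positive slope, and $\rho^L$ has a single node $x^L$. If $x^L=\hat x_1$, its slope is $\sigma$, contrary to (A). So we can take $\phi$ supported near $\hat x_1$ and away from $x^L$, and conclude that type LU has probability zero. Now the reflection of $(\ast)$ shows that type U also has a single density $\rho^U\in C^1$, with one node $x^U$.

Let $p_L,p_U$ be the probabilities of the two types. Since $\br$ is a polynomial, either no active node has positive probability, and we are done, or $x^L=x^U=:y$ and
\[
p_L(Q_l^L-Q_r^L)=p_U(Q_r^U-Q_l^U)=m(x-y)^2\qquad\mbox{for some }m\neq0.
\]
The weight $(0,1)$ shows that $m>0$. Evaluating at $b$ gives $Q_l^L(b)>\rho_b>Q_l^U(b)$. However, $Q_l^L-Q_l^U$ vanishes at $a$ and at $y$. It is positive in between, because $Q_l^L$ has the greater load. So it is negative at $b$. This contradiction completes the proof.
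\end{proof}

\section{Proof of the main theorem}
Let $h=1/n$. We use the sites $ih$ and the bonds $(i+\frac12)h$ in $\T$. The difference quotient
\[
Df(x)=\frac{f(x+h/2)-f(x-h/2)}{h}
\]
maps functions on sites to functions on bonds, and conversely. The symbol $\sum$ now denotes $h$ times the sum over all sites or bonds.

Let $E_n$ be the piecewise linear interpolant of $E$ on $h\mathbb{Z}$. Then $E\leq E_n\leq E+Ch(1+E)$, and $z\in\partial E_n(w)$ implies that $z\in\partial E(\xi)$ for some $\xi$ with $|\xi-w|\leq h$. Moreover, $w>0$ implies $z\geq\beta$, and $w<0$ implies $z\leq-\beta$. The approximate problem is
\begin{equation}\label{lat}
\dot u=D^2\rho,\qquad\rho=e^\mu,\qquad\mu=-Dz,\qquad z\in\partial E_n(w),\qquad w=Du.
\end{equation}
The initial values are the cell averages of $u_0$. We omit the index $n$ where this causes no confusion, and put
\[
G_n=\sum E_n(w),\qquad\D_n=\sum D\mu\,D\rho\geq4\sum(D\sqrt\rho)^2.
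\]
Jensen's inequality gives $\limsup G_n(0)\leq G(u_0)$.

\begin{clm}\label{c1}
Problem \eqref{lat} has a global Lipschitz solution $u$, with measurable $z$. For a.e. $t$,
\begin{equation}\label{exact}
\dot G_n=-\D_n,\qquad\mbox{and}\qquad D^3\rho=0\ \mbox{ at each bond where }w=0.
\end{equation}
Furthermore, $\D_n\geq16(e^\beta-1)^2$ whenever $w\not\equiv0$.
\end{clm}
\begin{proof}
Given $w$, let $\mathcal K$ be the product of the intervals $\partial E_n(w)$ over all bonds, and let $f(z)=D^3e^{-Dz}$. Take $z$ from Lemma \ref{hs}. At a bond where $f(z)>0$, the value of $z$ is the right endpoint of its interval. Where $f(z)<0$, it is the left endpoint. Since $E_n$ is piecewise linear, $z\in\partial E_n(w+tf(z))$ for small $t>0$. So from any initial value there is a local solution with constant $z$.

For every Lipschitz solution, $\dot w=D^3\rho$ vanishes a.e. on $\{w=0\}$, and $\dot G_n=\sum zD^3\rho=-\D_n$. Hence $w$, $z$ and $\dot u$ stay bounded. Zorn's lemma gives a maximal solution, which must be global. If $u_0$ is even, we apply Lemma \ref{hs} to the odd elements of $\mathcal K$. Then $f(z)$ is odd, so the inequality holds on all of $\mathcal K$, and the solution stays even.

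If $w\not\equiv0$, then $w$ takes both signs, so $\max\mu\geq2\beta$. Also $\min\mu\leq0$. The total variation of $\sqrt\rho$ on the circle is thus at least $2(e^\beta-1)$, which gives the last assertion.
\end{proof}

Let $u_n$, $r_n$, $z_n$ be the piecewise linear interpolants of $u$, $\sqrt\rho$, $z$. With $q=p/(p-1)>1$, the energy bound gives $\|z_n\|_q\leq C$. Set
\[
M=\max\rho\geq1,\qquad Z=\max|z|,\qquad H=M(1+Z).
\]
The next claim controls the times at which the dissipation concentrates.

\begin{clm}\label{c2}
For every $\ve>0$ we have $H\leq\ve\D_n+C_\ve$. If $\lambda,\chi\in C^2(\T)$ and $\lambda\geq0$, then for large $n$
\begin{equation}\label{ui}
\sum(\lambda z+\chi)D^3\rho\leq\ve\D_n+C_\ve .
\end{equation}
\end{clm}
\begin{proof}
Since $z_n'\geq-\ln M$, we have $|z_n|\geq Z/2$ on an interval of length $\min\{1,Z/(2\ln M)\}$. Hence $Z\leq C(1+\ln M)^{1/(q+1)}$.

Let $M\geq8$. Consider the maximal run of cells around a maximum point of $\rho$ on which $\rho\geq M/4$, and let $\ell$ be its length. It is not the whole circle, because $\sum\mu=0$. On it $z_n'\leq-\ln(M/4)$, so $\ell^{q+1}(\ln M)^q\leq C$. Since $r_n$ falls by $\sqrt M/2$ within the distance $\ell$, we have $\D_n\geq M/\ell$. Therefore
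\[
H\leq C\D_n(\ln M)^{(1-q)/(1+q)},
\]
and the first assertion follows.

Summation by parts gives
\begin{equation}\label{sbp}
\sum(\lambda z+\chi)D^3\rho=-\sum\lambda\,D\mu\,D\rho-\sum\big((\mu D\lambda)^++(\mu D\lambda)^-\big)D\rho+\sum(zD^2\lambda+D^2\chi)D\rho,
\end{equation}
where, in this proof only, $g^\pm=g(\cdot\pm h/2)$. The first term is nonpositive. Since $\sum z^2\leq CZ$, we have $\sum(1+|z|)|D\rho|\leq C\sqrt{H\D_n}$, which bounds the third term. For the second, use
\[
\mu^\pm D\rho=D(\rho\mu-\rho)+O(h\,D\mu\,D\rho)
\]
and sum by parts again. Note that $\sum\rho|\mu|\leq1+\sum\rho\mu=1+\sum zD\rho$. Altogether, \eqref{sbp} is at most $C(H+\sqrt{H\D_n}+h\D_n)$, and \eqref{ui} follows.
\end{proof}

Fix $T>T_*$. Since $\int_0^T\D_n\,dt\leq C$, Claim \ref{c2} shows that $M$ is uniformly integrable in time. So $\{u_n\}$ is equicontinuous in time with values in $(C^2(\T))^*$. It is also bounded in $BV(\T)$. Along a subsequence,
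\[
u_n\to u\quad\mbox{in }C([0,T];L^2(\T)).
\]

Now regard $\omega_n=(r_n,z_n,\D_n)$ as a map from $(0,T)$ into $C(\T)\times L^1(\T)\times[0,\infty)$. Where $\D_n$ is bounded, $r_n$ is bounded in $H^1$ and $z_n$ is bounded in $BV$, because $\sum|\mu|\leq2\ln M$. Thus Lemma \ref{ym} applies. We write the points of $\supp\mathbb P_t$ as $(r,z,d)$, and put $\rho=r^2$ and $\br=\av{\rho}_t$. By (Y1) and (Y2),
\begin{equation}\label{lim}
\partial_tu=\br_{xx},\qquad G(u(t))+\int_0^t\av{d}_s\,ds\leq G(u_0).
\end{equation}
Call $t$ \emph{good} if \eqref{exact} holds at $t$ for all $n$, the conclusion of (Y3) holds, and $\av{d}_t<\infty$. Almost every $t$ is good.

\begin{clm}\label{c3}
Let $t$ be good, and suppose that $\omega_n(t)\to(r,z,d)$ along a subsequence. Then:
\begin{enumerate}
\item[(i)] $4\int_\T(r')^2\leq d$, and $(u(t),\rho,z)$ satisfies (D2) and (D3).
\item[(ii)] The values of $\rho$ on $\supp u_x(t)$ do not depend on the subsequence. At an endpoint of a facet where $\rho>0$, the same is true of $z$, and $z=\pm\beta$.
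\item[(iii)] If $u(t)$ is not constant, then $(\rho,z,d+\max\rho)$ is a state on each facet.
\item[(iv)] If $J$ is a compact subset of a facet, then $\sum_JE_n(w_n)\to0$ along the subsequence.
\end{enumerate}
\end{clm}
\begin{proof}
The first inequality follows from lower semicontinuity. The functions $-z_n'$ are bounded above and have integral zero. They converge to $\ln\rho$ pointwise, and locally uniformly in $\{\rho>0\}$. Fatou's lemma gives (D2). Since $z_n'\geq-C$, we also have
\begin{equation}\label{oneside}
z(x-)\leq\liminf z_n(x_n)\leq\limsup z_n(x_n)\leq z(x+)\qquad\mbox{whenever }x_n\to x.
\end{equation}

Let $\kappa>0$. The inverse $\Phi$ of $\partial E$ is a continuous function, and $|w_n-\Phi(z_n)|\leq h$ at the bonds. Hence $u_x=\Phi(z)$, which is (D3). The open set $O=\{\rho>0,\ |z|>\beta\}$ agrees with $\{u_x\neq0\}$ up to a null set, so $\supp u_x=\overline O$. On $O$, the slope $u_x$ determines $z$, and hence $\rho$. Assertion (ii) follows by continuity.

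Let $\kappa=0$. Then $|z|\leq\beta$. A point $x\in\supp(u_x)^+$ is a limit of bonds with $w_n>0$, so $z(x+)=\beta$ by \eqref{oneside}. As after (S1), this forces $\rho(x)=1$ and $z(x)=\beta$. The negative part is similar. This proves (D3) and (ii).

On a facet we have $|z|\leq\beta$, so (S1) holds. By \eqref{oneside}, $|z_n|<\beta$ for large $n$ on any compact subset of a piece. There $w_n=0$, and $D^3\rho_n=0$ by \eqref{exact}. This gives (S2), together with the convergence of all difference quotients of $\rho_n$. Take a compact subinterval of the piece with $\rho>0$ at its ends. Summation by parts shows that its share of $\D_n$ converges to
\[
\big[Q'\ln Q+Q''z\big]=\int\frac{(Q')^2}{Q}+\int Q''d\nu .
\]
This gives (S3).

Finally, for large $n$ the function $w_n$ vanishes on $J$ outside small neighborhoods of the contact sets. Near $C_+$ it is nonnegative, and near $C_-$ it is nonpositive. It tends to zero on the facet in the sense of distributions, so $\sum_J|w_n|\to0$. Since $E_n(w_n)\leq z_nw_n$ and $z_n$ is bounded, (iv) follows.
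\end{proof}

Thus, for a good time at which $u(t)$ is not constant, $\mathbb P_t$ induces on each facet a probability measure on states with fixed boundary data. We now verify the other hypotheses of Lemma \ref{rigid}.

\begin{clm}\label{c4}
For a.e. $t$ at which $u(t)$ is not constant, and on every facet of $u(t)$, the mean $\br$ is a polynomial of degree at most two and \eqref{H} holds.
\end{clm}
\begin{proof}
Fix a closed arc $J$ with rational endpoints. Let $S_J$ be the set of good times at which $u(t)$ is not constant and $J$ lies in a facet. For smooth $\chi$ supported in $J$, the absolutely continuous function $\int_\T\chi'u(t)\,dx$ vanishes on $S_J$. So does its derivative $\int_\T\chi'''\br\,dx$, for a.e. $t\in S_J$. Countably many $J$ and $\chi$ give the first assertion.

Next, fix a finite family $\F$ of $C^2$ weights supported in the interior of $J$. Put
\[
e_\pm(w)=\frac{E_n(w)\pm\beta w}{2\beta}\geq0,\qquad\N_n^\psi=\sum\big(\psi_+e_+(w_n)+\psi_-e_-(w_n)\big),\qquad\N_n=\min_{\psi\in\F}\N_n^\psi .
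\]
These are Lipschitz functions of $t$. For a.e. $t$ and any minimizing $\psi$,
\begin{equation}\label{der}
\dot\N_n=\sum(\lambda z_n+\chi)D^3\rho_n,\qquad\lambda=\frac{\psi_++\psi_-}{2\beta},\quad\chi=\frac{\psi_+-\psi_-}{2}.
\end{equation}
Take such a time $t\in S_J$, and a subsequence with $\omega_n(t)\to\omega$. We claim that
\begin{equation}\label{usc}
\limsup\dot\N_n(t)\leq R^*(\F)\quad\mbox{at the state }\omega.
\end{equation}
We may assume that the minimizer $\psi$ does not depend on $n$.

Choose a smooth $\eta\geq0$, supported in the part of the facet where $\rho>0$, and equal to $1$ near the contacts in $J$. On the rest of $J$ we have $D^3\rho_n=0$ for large $n$. So we may replace $\lambda,\chi$ by $\eta\lambda,\eta\chi$ in \eqref{der}. On $\supp\eta$, the functions $\mu_n$ and $z_n$ converge uniformly, and $D\rho_n\rightharpoonup\rho'$ in $L^2$. Hence the first term in \eqref{sbp} is upper semicontinuous and the others converge. With $\Psi=\eta(\lambda z+\chi)$, formula \eqref{rate2} gives
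\[
\limsup\dot\N_n(t)\leq\int\Psi''\rho'\,dx=R(\psi).
\]

It remains to see that $\psi$ is not excluded. Suppose that $\varphi\prec\psi$ for some $\varphi\in\F$. Near an upper contact we have $w_n\geq0$ and $z_n\leq\beta+o(1)$, and so
\[
e_-(w_n)\leq\frac{(z_n-\beta)w_n}{2\beta}\leq o(1)\,e_+(w_n).
\]
The analogous bound holds near a lower contact. Hence, for large $n$, each term of $\N_n^\varphi$ is at most the corresponding term of $\N_n^\psi$. Near a contact that satisfies (b), the inequality is strict wherever $w_n\neq0$. Near an active node there are such bonds, since otherwise \eqref{exact} would make $\rho$ a single polynomial there. Thus $\N_n^\varphi<\N_n^\psi$, a contradiction. This proves \eqref{usc}.

Let $L$ be a positive integer and $f_n=\max\{\dot\N_n,-L\}$. By \eqref{ui}, the sequence $\{f_n\}$ is uniformly integrable. Apply Lemma \ref{ym} to the pairs $(\omega_n,f_n)$. Along a further subsequence, $f_n\rightharpoonup f$ in $L^1(0,T)$, and (Y3) together with \eqref{usc} gives
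\[
f(t)\leq\av{\max\{R^*(\F),-L\}}_t\qquad\mbox{for a.e. }t\in S_J.
\]
For a.e. $t\in S_J$ this subsequence has a cluster point at $t$, and so $\liminf\N_n(t)=0$ by Claim \ref{c3}(iv). For $s>t$ we have $0\leq\N_n(s)\leq\N_n(t)+\int_t^sf_n$. Hence $\int_t^sf\geq0$, and $f\geq0$ a.e. on $S_J$. By Lemma \ref{pieces}(iv), $|R(\psi)|\leq C\|\psi\|_{C^1}(d+\max\rho)$ for weights supported in $J$, where $C$ may depend on $t$. Letting $L\to\infty$, we obtain $\av{R^*(\F)}_t\geq0$ for a.e. $t\in S_J$.

The exceptional set of times depends on $\F$. To remove this dependence, let $N_3$ be the centered cubic B-spline, and define
\[
T_k\phi(x)=\sum_j\frac{\lfloor k^2\phi(j/k)\rfloor}{k^2}\,N_3(kx-j),
\]
where the sum is an ordinary one. The operators $T_k$ have countable ranges consisting of $C^2$ functions. They preserve nonnegativity, and $T_k\phi\to\phi$ in $C^1$ for $\phi\in C^1$. They also preserve, for large $k$, any inequality that holds in a neighborhood of a point. Thus, at a fixed state and for compactly supported weights, $\varphi\prec\psi$ implies $T_k\varphi\prec T_k\psi$ for large $k$. It follows that $\limsup_kR^*(T_k\F)\leq R^*(\F)$. Outside one null set of times, \eqref{H} holds for all the families $T_k\F$ with compact support in a facet. Fatou's lemma then gives \eqref{H} for $\F$.
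\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider first the times at which $u(t)$ is not constant. For a.e. such time, Claim \ref{c4} and Lemma \ref{rigid} show that $\rho=\br$ almost surely on each of the countably many facets. By Claim \ref{c3}(ii), the same is true on $\supp u_x(t)$.

If $t$ is good and $u(t)$ is constant, then Claim \ref{c3}(iv) with $J=\T$ gives $G_n(t)\to0$ along a subsequence. By \eqref{exact} and (Y2), $\av{d}_s=0$ for a.e. $s>t$. At these times $\rho$ is almost surely constant, and (D2) forces $\rho=1$.

Therefore $\rho=\br$ holds $\mathbb P_t$-almost surely for a.e. $t$. Put $\bar z=\av{z}_t$. For fixed $u$ and $\rho$, conditions (D2) and (D3) are convex in $z$. So by Claim \ref{c3}(i) they hold for $(u,\br,\bar z)$. Condition (D1) and property (i) follow from \eqref{lim} and $4\int_\T|\partial_x\sqrt{\br}|^2\leq\av{d}_t$. Property (ii) follows from Claim \ref{c4}.

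By Claim \ref{c1}, $u_n$ is constant for $t\geq G_n(0)/\big(16(e^\beta-1)^2\big)$. This gives (iii), and we continue the solution beyond $T$ with $\rho=1$ and $z=0$. The symmetry of the lattice solutions for even data passes to the limit. The proof is complete.
\end{proof}

We close with two questions that remain open. We have not proved uniqueness. Nor have we proved existence in two or more dimensions. Lemma \ref{rigid} relies on the identity $\rho=1$ at the contacts, and in higher dimensions the curvature of the steps destroys this identity.

\end{document}
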